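\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf A Short Proof of the Replica Bound on the Capacity of Binary Input Random CDMA Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Korada and Macris proved that Tanaka's replica formula bounds from above the large-system capacity of randomly spread CDMA with binary inputs. We give a short proof of their theorem. The bound follows from the maximum entropy property of the Gaussian law, the I-MMSE relation and a tangent line to the logarithm. It holds at every finite size, with an explicit error of order $N^{-1/2}$, under a second moment condition on the spreading coefficients. A separate elementary argument shows that the large-system limit exists. Neither argument uses concentration of the free energy or of the magnetization.
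\end{abstract}

\section{Introduction}

In code division multiple access (CDMA), $K$ users share a Gaussian channel, each spreading its symbol over $N$ chips. For random spreading and Gaussian inputs the capacity is a log-determinant, whose limit was computed by Verd\'u and Shamai \cite{VS}. Binary inputs admit no such representation. For them Tanaka \cite{Tan} predicted a formula by the replica method, and Korada and Macris \cite[Theorem 6]{KM} proved that it is an upper bound at every load and noise level. Our purpose is to prove that theorem by simpler means.

\subsection{Earlier approaches}

The proof in \cite{KM} adapts the interpolation method of Guerra and Toninelli \cite{GT}. The signal-to-noise ratio (SNR) of the CDMA channel is lowered while that of $K$ independent scalar channels is raised. The derivative along this path has a sign only once the magnetization is known to concentrate. This calls for a perturbed Hamiltonian, concentration of the free energy, and Nishimori identities. Gaussian integration by parts is essential, so other spreading laws need a further universality argument (see also \cite{KMo}).

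Tanaka's formula is now known to be exact. Under conditions on the fixed points of the replica equation, this was shown by Reeves and Pfister \cite{RP} and by Barbier, Macris, Dia and Krzakala \cite{BMDK}. The simplest proof known to us is the adaptive interpolation of Barbier and Macris \cite{BM}, extended to non-Gaussian matrices in \cite{BKMMZ}. For the linear channel it still passes through concentration of the free energy and of the overlap, even for the upper bound.

The work closest to ours is \cite{RP}. There the chips are revealed one at a time, and the information carried by a new chip is compared with its Gaussian value, a logarithm of the minimum mean-square error (MMSE). Showing that the two are close is hard (another proof is in \cite{BM2}). Showing that the first is at most the second is immediate. We observe that this easy inequality already implies the replica bound, provided one interpolates in the \emph{number} of chips instead of their SNR.

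\subsection{Communication setup}

Let $X\in\{\pm1\}^K$ be the input, with law $p_X$. Write $\beta=K/N$ for the load and $B=\sigma^{-2}$ for the inverse noise variance. After dividing by $\sigma$, the receiver sees
\begin{equation}\label{channel}
y_i=\sqrt{B/N}\;s_i\cdot X+z_i,\qquad i=1,\dots,N .
\end{equation}
The rows $s_i\in\mathbb R^K$ of the spreading matrix $S$ are i.i.d., the $z_i$ are i.i.d.\ $\mathcal N(0,1)$, and $X$, $S$, $(z_i)$ are independent. We call the pair $(s_i,y_i)$ a \emph{chip}. The capacity per user, in nats, is
\[
C_K=\frac1K\max_{p_X}I(X;Y\mid S).
\]
Everything below remains valid if the maximum is restricted to product laws. As in \cite{KM}, limits are taken with $\beta$ fixed, along those $K$ for which $N=K/\beta$ is an integer. We use two assumptions on the rows.

\medskip
\noindent{\bf Assumption I} (second moments). {\it $\bE[s_is_i^{t}]\preceq \mathrm{Id}$.}

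\medskip
\noindent{\bf Assumption II} (dense spreading). {\it The entries of $S$ are i.i.d.\ from a fixed law with mean zero and variance one.}

\medskip
\noindent Assumption II implies Assumption I. The hypothesis of \cite{KM} is Assumption II together with symmetry and a sub-Gaussian tail.

\subsection{Tanaka's formula}

For $m\in[0,1]$ let $\lambda=(\sigma^2+\beta(1-m))^{-1}$ and
\begin{equation}\label{crs}
c_{RS}(m)=\frac\lambda2(1+m)-\frac1{2\beta}\ln(\lambda\sigma^2)-\int Dz\,\ln\cosh(\sqrt\lambda\,z+\lambda),
\end{equation}
where $Dz$ is the standard Gaussian measure.\footnote{The arXiv version of \cite{KM} prints $\ln(2\cosh)$ in place of $\ln\cosh$. This is a normalization slip, the weight $2^{-K}$ of the uniform input having been dropped. With it the formula would tend to $-\ln2$ as $\sigma\to\infty$, whereas $C_K\ge0$.}
We rewrite this using the two functions
\[
c_0(\gamma)=\gamma-\int Dz\,\ln\cosh(\sqrt\gamma\,z+\gamma),\qquad
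\psi(v)=\frac1{2\beta}\ln(1+\beta Bv).
\]
The first is the capacity of the scalar Gaussian channel with inputs $\pm1$ and SNR $\gamma$. The second is increasing and concave. Substitution gives
\begin{equation}\label{tangent}
\psi'(1-m)=\frac\lambda2,\qquad
c_{RS}(m)=c_0(\lambda)+\psi(1-m)-\frac\lambda2(1-m).
\end{equation}

\subsection{Contributions and organization}

Section \ref{sec:main} states the results. Section \ref{sec:bound} is the whole proof of the upper bound. Apart from textbook facts, it uses only the I-MMSE relation \cite{GSV}. The theorem of \cite{KM} is stated for $\lim C_K$, so in Sections \ref{sec:compare} and \ref{sec:limit} we also prove that this limit exists. Section \ref{sec:ext} treats unequal powers and other constellations.

Several ingredients are borrowed. The scalar side channels are those of \cite{KM}, as is the plan of obtaining the limit by splitting the users into groups. Interpolating with a Poisson number of constraints is standard for sparse systems \cite{FL,Mon05}. Exchanging constraints one at a time comes from \cite{BGT}, and rows are exchanged in blocks in \cite{BMDK}. Reading a replica bound as a differential inequality is in the spirit of \cite{Mou}. Lemmas \ref{lem:chip}, \ref{lem:clt} and \ref{lem:pin} are versions of known facts; we credit them where they appear and prove them in full. What appears to be new is the way these are combined, which removes the concentration step, and the resulting finite-size bound.

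\section{Main Results}\label{sec:main}

\subsection{Upper bound at finite size}

\begin{theorem}\label{thm:bound}
Under Assumption I, for all $K$, $N$ and $\sigma>0$,
\[
C_K\le\min_{m\in[0,1]}c_{RS}(m)+\frac{\ln(1+\beta B)}{4\beta\sqrt N}.
\]
\end{theorem}

Here is the idea. Suppose the receiver has some chips and also sees each bit through a scalar channel, and let $M$ be its MMSE per user. One more chip adds at most $\psi(M)/N$ to the information per user. Lowering the scalar SNR by $\lambda/N$ removes $\lambda M/(2N)$, to first order. We know nothing about $M$, but by \eqref{tangent} the function $\psi(M)-\lambda M/2$ is largest at $M=1-m$. After $N$ such trades the scalar channels have become the CDMA channel, and the information has grown from at most $c_0(\lambda)$ to at most $c_{RS}(m)$. A Poisson number of chips turns this into an exact calculation.

\subsection{Comparison of spreading distributions}

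Dense spreading is asymptotically at least as good as any other with the same second moment constraint.

\begin{theorem}\label{thm:compare}
Let $C_K$ be the capacity for a law satisfying Assumption II. There is a sequence $\epsilon_K\to0$ such that the capacity $\tilde C_K$ for any row distribution on $\mathbb R^K$ satisfying Assumption I obeys $\tilde C_K\le C_K+\epsilon_K$.
\end{theorem}

\subsection{The large-system limit}

The next statement contains the main theorem of \cite{KM}, as well as Theorems 4 and 5 of that paper.

\begin{theorem}\label{thm:main}
Under Assumption II, $\lim_{K\to\infty}C_K$ exists, does not depend on the law of the spreading coefficients, and satisfies
\[
\lim_{K\to\infty}C_K\le\min_{m\in[0,1]}c_{RS}(m).
\]
\end{theorem}

\section{Proof of the upper bound: Theorem \ref{thm:bound}}\label{sec:bound}

\subsection{Preliminaries}

Fix $K$, $N$ and an arbitrary input law. Extend \eqref{channel} to all $i\ge1$, keeping the factor $\sqrt{B/N}$. Let $D_{n,\gamma}$ consist of the first $n$ chips and the vector $\sqrt\gamma\,X+w$, where $w\sim\mathcal N(0,\mathrm{Id})$ is independent of everything else. Put
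\[
I_n(\gamma)=\frac1K I(X;D_{n,\gamma}),\qquad
M_n(\gamma)=\frac1K\bE\big\|X-\bE[X\mid D_{n,\gamma}]\big\|^2 .
\]
Then $0\le I_n\le\ln2$ and $0\le M_n\le1$, and $M_n$ is continuous by dominated convergence. The quantity to be bounded is $I_N(0)=\frac1KI(X;Y\mid S)$.

The I-MMSE relation \cite[Theorem 2]{GSV} states that, for any random vector $X$ with finite second moment and an independent standard Gaussian vector $w$,
\[
\frac{d}{d\gamma}I(X;\sqrt\gamma X+w)=\frac12\bE\big\|X-\bE[X\mid\sqrt\gamma X+w]\big\|^2 .
\]
Applying it conditionally on the first $n$ chips, and averaging, gives
\begin{equation}\label{immse}
I_n'(\gamma)=\tfrac12M_n(\gamma).
\end{equation}

\subsection{Adding one chip}

For a law $\mu$ on $\{\pm1\}^K$, let $\Sigma_\mu$ be its covariance matrix, and let $J(\mu)=I(X;y\mid s)$ be the information in one chip $(s,y)$ when $X\sim\mu$. Let $D$ be any observation and $\mu_D$ the posterior law of $X$ given $D$. If the row and noise of the chip are independent of $(X,D)$, the chain rule reads
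\begin{equation}\label{chain}
I(X;D,s,y)-I(X;D)=\bE J(\mu_D).
\end{equation}
The first lemma is the easy half of the relation studied in \cite{RP}.

\begin{lemma}\label{lem:chip}
Under Assumption I, $J(\mu)\le\beta\psi(\tr\Sigma_\mu/K)$ for every $\mu$. Consequently
\begin{equation}\label{step}
0\le N\big(I_{n+1}(\gamma)-I_n(\gamma)\big)\le\psi(M_n(\gamma)).
\end{equation}
\end{lemma}

\begin{proof}
Given $s$, the variance of $y$ is $1+\frac BN s^t\Sigma_\mu s$. The Gaussian law maximizes entropy at given variance, and $\bE[s^t\Sigma_\mu s]\le\tr\Sigma_\mu$. By Jensen's inequality,
\[
J(\mu)=h(y\mid s)-h(z)\le\frac12\bE\ln\Big(1+\frac BNs^t\Sigma_\mu s\Big)
\le\frac12\ln\Big(1+\frac BN\tr\Sigma_\mu\Big).
\]
The right side is $\beta\psi(\tr\Sigma_\mu/K)$. For \eqref{step}, take $D=D_{n,\gamma}$ in \eqref{chain}, note that $\bE\tr\Sigma_{\mu_D}=KM_n(\gamma)$, and use Jensen's inequality again.
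\end{proof}

Randomizing the number of chips therefore costs little.

\begin{lemma}\label{lem:random}
If $\nu$ is a random nonnegative integer with mean $N$ and variance at most $N$, then
$I_N(0)\le\bE I_\nu(0)+\psi(1)/(2\sqrt N)$.
\end{lemma}

\begin{proof}
By \eqref{step}, $I_N(0)-I_\nu(0)\le(N-\nu)^+\psi(1)/N$. Since $\bE\nu=N$, we have $\bE(N-\nu)^+=\frac12\bE|N-\nu|\le\frac12\sqrt N$.
\end{proof}

\subsection{Interpolation and end of proof}

Fix $m\in[0,1]$ and the corresponding $\lambda$. For $t\in[0,1]$ set
\[
f(t)=\sum_{n\ge0}\pi_n(t)\,I_n\big((1-t)\lambda\big),\qquad
\pi_n(t)=e^{-tN}\frac{(tN)^n}{n!}.
\]
We have $\pi_n'=N(\pi_{n-1}-\pi_n)$, with $\pi_{-1}=0$. Since $\pi_n\le N^n/n!$ and $I_n,I_n'$ are uniformly bounded, we may differentiate term by term. With all functions evaluated at $\gamma=(1-t)\lambda$, \eqref{immse} and \eqref{step} give
\begin{align*}
f'(t)&=\sum_{n\ge0}\pi_n(t)\Big[N(I_{n+1}-I_n)-\frac\lambda2M_n\Big]\\
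&\le\sum_{n\ge0}\pi_n(t)\Big[\psi(M_n)-\frac\lambda2M_n\Big]
\;\le\;\psi(1-m)-\frac\lambda2(1-m).
\end{align*}
The last step holds because $\psi$ is concave and $\psi'(1-m)=\lambda/2$.

At $t=0$ there are no chips, only $K$ uses of a memoryless scalar channel, so $f(0)=I_0(\lambda)\le c_0(\lambda)$. Hence $f(1)\le c_{RS}(m)$ by \eqref{tangent}. At $t=1$ we have $f(1)=\bE I_\nu(0)$, where $\nu$ is Poisson with mean $N$. Lemma \ref{lem:random} yields
\[
I_N(0)\le c_{RS}(m)+\frac{\psi(1)}{2\sqrt N}.
\]
As $p_X$ and $m$ were arbitrary, Theorem \ref{thm:bound} is proved. \qed

\section{Proof of the comparison: Theorem \ref{thm:compare}}\label{sec:compare}

We show that a dense chip nearly attains the bound of Lemma \ref{lem:chip} when the bits are weakly correlated, and that revealing a few bits makes them so. We write $\|\Sigma\|^2=\sum_{k,l}\Sigma_{kl}^2$.

\subsection{Two lemmas}

The first lemma is a conditional central limit theorem, proved by the two-copy argument of Diaconis and Freedman \cite{DF}. Quantitative versions for Gaussian rows are in \cite{RP,Ree}.

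\begin{lemma}\label{lem:clt}
Under Assumption II, for each $\eta>0$ there is $A>0$ such that, for all $K\ge A$ and all laws $\mu$ on $\{\pm1\}^K$,
\[
J(\mu)\ge\beta\psi(\tr\Sigma_\mu/K)-\eta-A\|\Sigma_\mu\|^2/K^2 .
\]
\end{lemma}

\begin{proof}
If not, there is a sequence of counterexamples with $A\to\infty$ and $K\to\infty$. Write $\Sigma=\Sigma_\mu$. Since $J\ge0$ and $\tr\Sigma\le K$, we must have $\|\Sigma\|/K\to0$. Passing to a subsequence, $\tr\Sigma/K\to\tau\in[0,1]$. It suffices to show that $\liminf J(\mu)\ge\beta\psi(\tau)$.

Let $X\sim\mu$, $a=\bE X$ and $U=X-a$, and let $U'$ be an independent copy of $U$. Since $\|U\|^2=K-2a\cdot X+\|a\|^2$,
\[
\operatorname{Var}\|U\|^2=4a^t\Sigma a\le4K\|\Sigma\|,\qquad \bE(U\cdot U')^2=\|\Sigma\|^2 .
\]
Both are $o(K^2)$, so $K^{-1}(\|U\|^2,\|U'\|^2,U\cdot U')\to(\tau,\tau,0)$ in probability.

Let $V=s\cdot U/\sqrt K$ and $V'=s\cdot U'/\sqrt K$, with the same independent row $s$. The characteristic function of one entry of $s$ satisfies $\chi(\theta)=\exp(-\theta^2/2+o(\theta^2))$ as $\theta\to0$. Fix $\xi,\xi'\in\mathbb R$ and put $\theta_k=(\xi U_k+\xi'U_k')/\sqrt K$. Then $|\theta_k|\le2(|\xi|+|\xi'|)/\sqrt K$, and $\sum_k\theta_k^2\to\tau(\xi^2+\xi'^2)$ in probability. Hence
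\[
\bE e^{\mathrm i(\xi V+\xi'V')}=\bE\prod_{k=1}^K\chi(\theta_k)\longrightarrow e^{-\tau(\xi^2+\xi'^2)/2}.
\]
Thus $(V,V')$ converges in law to a pair of independent $\mathcal N(0,\tau)$ variables.

Let $b=\sqrt{\beta B}$ and let $\phi$ be the standard Gaussian density. Given $s$, the output $y$ is a translate of $bV+z$, whose density is $p_s(u)=\bE[\phi(u-bV)\mid s]$. Let $g$ be the density of $\mathcal N(0,1+b^2\tau)$. For each $u$, the convergence just proved gives
\[
\bE p_s(u)\to g(u),\qquad
\bE p_s(u)^2=\bE[\phi(u-bV)\phi(u-bV')]\to g(u)^2 .
\]
So $p_s(u)\to g(u)$ in probability. Now $0\le p_s\le1$, and $-p\ln p$ is continuous and nonnegative on $[0,1]$. Bounded convergence and Fatou's lemma give
\[
\liminf h(y\mid s)=\liminf\int\bE[-p_s(u)\ln p_s(u)]\,du\ge-\int g\ln g .
\]
Subtracting $h(z)$, we get $\liminf J(\mu)\ge\frac12\ln(1+b^2\tau)=\beta\psi(\tau)$.
\end{proof}

The second is the pinning lemma of Montanari \cite{Mon08} and Raghavendra and Tan \cite{RT}. Let $k_1,k_2,\dots$ be i.i.d.\ uniform in $\{1,\dots,K\}$ and independent of everything else, and let $P_r=(k_j,X_{k_j})_{j\le r}$.

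\begin{lemma}\label{lem:pin}
For any observation $D$, the covariance $\Sigma^{(r)}$ of $X$ given $(D,P_r)$ satisfies $\sum_{r\ge0}\bE\|\Sigma^{(r)}\|^2\le2K^2\ln2$.
\end{lemma}

\begin{proof}
For $\pm1$ variables, Pinsker's inequality bounds the squared covariance by twice the mutual information. So $H_r=\frac1K\sum_kH(X_k\mid D,P_r)$ satisfies
\[
H_r-H_{r+1}=\frac1{K^2}\sum_{k,l}I(X_k;X_l\mid D,P_r)\ge\frac{\bE\|\Sigma^{(r)}\|^2}{2K^2}.
\]
Sum over $r$ and use $0\le H_r\le\ln2$.
\end{proof}

\subsection{Exchanging the chips}

Fix $p_X$ and $\eta>0$, take $A$ from Lemma \ref{lem:clt}, and let $K\ge A$. For $0\le j\le N$, let $O_j$ be a list of $N$ chips in which the first $j$ rows are dense and the others have the competing distribution. The lists $O_{j-1}$ and $O_j$ differ only in chip $j$. Let $\Sigma^{(j,r)}$ be the covariance of $X$ given $P_r$ and the $N-1$ common chips.

Apply \eqref{chain} to each version of chip $j$. Bound the competing chip from above by Lemma \ref{lem:chip}, and the dense chip from below by Lemma \ref{lem:clt}. The terms in $\psi$ cancel, leaving
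\[
I(X;O_{j-1},P_r)-I(X;O_j,P_r)\le\eta+A\,\bE\|\Sigma^{(j,r)}\|^2/K^2 .
\]
Sum over $j$ and average over $0\le r<R$, where $R=\lceil\sqrt K\rceil$. Revealing $P_r$ adds between $0$ and $r\ln2$ to any of these informations. Lemma \ref{lem:pin} therefore gives
\[
\frac{I(X;O_0)-I(X;O_N)}K\le\frac{R\ln2}K+\frac1\beta\Big(\eta+\frac{2A\ln2}R\Big).
\]
The right side depends neither on $p_X$ nor on the competing distribution, and it tends to $\eta/\beta$. Maximizing over $p_X$, and letting $K\to\infty$ and then $\eta\to0$, proves Theorem \ref{thm:compare}. \qed

\section{Proof of existence of the limit: Theorem \ref{thm:main}}\label{sec:limit}

Fix a size $K_0$ with $N_0=K_0/\beta$ an integer. For $K\ge K_0$, form $L=\lfloor K/K_0\rfloor$ disjoint groups of $K_0$ users. Draw each row independently as follows. Select one group, each with probability $K_0/K$, or no group with the remaining probability. On the selected group, take i.i.d.\ entries from the dense law, multiplied by $\sqrt{K/K_0}$. Set all other entries to zero. This row distribution satisfies Assumption I; let $\tilde C_K$ be its capacity.

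Give the groups independent inputs, each with a law achieving $C_{K_0}$, and let any remaining users send $+1$. Given the selections, the channel splits into $L$ independent systems. Since $\sqrt{B/N}\sqrt{K/K_0}=\sqrt{B/N_0}$, each is the dense system of size $K_0$ with a random number of chips. That number is binomial with mean $NK_0/K=N_0$ and variance at most $N_0$. Lemma \ref{lem:random}, applied at size $K_0$, gives
\[
\tilde C_K\ge\frac{LK_0}K\Big(C_{K_0}-\frac{\psi(1)}{2\sqrt{N_0}}\Big).
\]
By Theorem \ref{thm:compare},
\[
\liminf_{K\to\infty}C_K\ge C_{K_0}-\frac{\psi(1)}{2\sqrt{N_0}} .
\]
Taking the upper limit as $K_0\to\infty$ shows that $\lim C_K$ exists. Given two dense laws, Theorem \ref{thm:compare} applies in both directions, so their limits agree. The inequality in Theorem \ref{thm:main} follows from Theorem \ref{thm:bound}. \qed

\section{Extensions}\label{sec:ext}

Section \ref{sec:bound} uses the input alphabet in three ways only: it is finite, it gives $M_n\le1$, and it bounds $f(0)$. Suppose that user $k$ has a finite real constellation $\mathcal X_k$, with $\frac1K\sum_k\max_{x\in\mathcal X_k}x^2\le1$. Let $c^{(k)}(\gamma)$ be the capacity of the scalar Gaussian channel $\sqrt\gamma\,x+w$ with $x\in\mathcal X_k$. The same proof then gives Theorem \ref{thm:bound} with $c_0(\lambda)$ in \eqref{tangent} replaced by $\frac1K\sum_kc^{(k)}(\lambda)$. For binary users with unequal powers $\rho_k$ of average one, $c^{(k)}(\lambda)=c_0(\rho_k\lambda)$.

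\section{Concluding remarks}

Concentration can be avoided because every fluctuation works in favor of the bound. The information in a new chip is at most its Gaussian value. By concavity, randomness in the row and in the posterior variance can only lower that value on average. The matching lower bound requires showing that these losses vanish. It is not part of the theorem treated here, and for it we refer to \cite{RP,BMDK,BM,BKMMZ}.

\end{document}
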